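\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^4}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fin}{\hfill$\Box$}

\title[Sharp quantization and limit measures]{Sharp quantization and limit measures for a fourth order Liouville equation in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider solutions of $\Delta^2u_k=V_ke^{4u_k}$ with energy at most $\Lambda$ on a bounded domain of $\rn$, where $V_k\to1$ and no boundary condition is imposed. Robert proved that the energy is quantized under $L^1$ bounds on $\Delta u_k$, and Hyder proved that it is always quantized away from the zero set of a limiting biharmonic function. Here we include the zero set. We prove quantization on the whole domain under a logarithmic upper bound on the biharmonic part of $u_k$, and we show that the critical constant in this bound is $\min\{\frac18,\frac12-\frac{\Lambda}{16\pi^2}\}$. We also characterize the measures that arise as limits of the energy, both for $V_k\to1$ and for $V_k\equiv1$.
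\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\rn$ be a bounded domain, and let $V_k\in C^0(\Omega)$ be nonnegative functions with
\begin{equation}\label{V}
\lim_{k\to+\infty}V_k=1\quad\hbox{in }C^0_{loc}(\Omega).
\end{equation}
We write $\Delta=-\sum\partial_{ii}$, and we study solutions $u_k\in C^4(\Omega)$ of
$$\Delta^2u_k=V_ke^{4u_k}\quad\hbox{in }\Omega\eqno{(E)}$$
whose energy is bounded:
\begin{equation}\label{energy}
\int_\Omega V_ke^{4u_k}\,dx\le\Lambda .
\end{equation}
The model for blow-up is the family $U(x/\mu)-\ln\mu$, $\mu\to0$, where
$$U(z)=\ln\frac{\sqrt{96}}{\sqrt{96}+|z|^2},\qquad \Delta^2U=e^{4U},\qquad\int_{\rn}e^{4U}\,dz=16\pi^2 .$$

For the corresponding second order equation in the plane, Br\'ezis--Merle \cite{BM} and Li--Shafrir \cite{LS} showed that blow-up occurs at finitely many points, each of which carries a multiple of the energy of the model. In dimension four both properties can fail. Chang and Chen \cite{CC} found entire solutions with any energy in $(0,16\pi^2)$, and Adimurthi, Robert and Struwe \cite{ARS} found sequences that blow up along a hyperplane. Robert recovered quantization by controlling the Laplacian. From now on $\omega_0\subset\subset\Omega$ is a fixed nonempty open set, $\nn=\{0,1,\dots\}$ and $\nn^\star=\nn\setminus\{0\}$.

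\begin{thm}[Robert \cite{R}]\label{th:R}
Assume \eqref{V}, $(E)$ and \eqref{energy}, and suppose that $\Vert\Delta u_k\Vert_{L^1(\omega_0)}$ and $\Vert(\Delta u_k)_-\Vert_{L^1(\Omega)}$ are bounded. Then a subsequence either converges in $C^3_{loc}(\Omega)$, or satisfies
\begin{equation}\label{quant}
V_ke^{4u_k}\,dx\rightharpoonup\sum_{i=1}^N16\pi^2\alpha_i\delta_{x_i}\qquad(N\in\nn,\ x_i\in\Omega,\ \alpha_i\in\nn^\star)
\end{equation}
and tends to $-\infty$ locally uniformly in $\Omega\setminus\{x_1,\dots,x_N\}$.
\end{thm}

Martinazzi \cite{M} extended this theorem to all even dimensions. To our knowledge, the strongest later result is that of Hyder \cite{H}, which also holds in all even dimensions. To state it, we say that $(\varphi,\nu)$ is a {\it limit pair} of $(u_k)$ if $\varphi\not\equiv0$ and, for some $\beta_k\to+\infty$,
$$\frac{u_k}{\beta_k}\to\varphi\ \hbox{ in }L^1_{loc}(\Omega),\qquad V_ke^{4u_k}\,dx\rightharpoonup\nu\ \hbox{ as measures in }\Omega .$$
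Up to a subsequence, either $(u_k)$ converges in $C^3_{loc}(\Omega)$ or it has a limit pair. In the second case $\varphi$ is biharmonic and nonpositive (see \cite{ARS,H} and Section \ref{sec:bih}), and we let $S_\varphi=\{\varphi=0\}$. Hyder proved that

\smallskip\noindent (Q) {\it the restriction of $\nu$ to $\Omega\setminus S_\varphi$ is a finite sum of Dirac masses with weights in $16\pi^2\nn^\star$.}

\smallskip\noindent When $(V_k)$ is bounded in $C^1_{loc}$, he also proved that

\smallskip\noindent (C) {\it $\nabla\varphi=0$ on the support of $\nu$;}

\smallskip\noindent (M) {\it $\nu(\{x\})\le16\pi^2$ whenever $D^2\varphi(x)$ is negative definite.}

\smallskip\noindent The hypotheses of Theorem \ref{th:R} force $S_\varphi=\emptyset$, so (Q) contains \eqref{quant}. Two questions remain. When does quantization extend across $S_\varphi$? And what can $\nu$ be when it does not? For radial solutions both were settled by Robert \cite{Rrad}. We treat them here without symmetry.

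\medskip The quantity that governs the first question is the mean
$$\mathcal M_ru(x)=\frac1{|\partial B_r|}\int_{\partial B_r(x)}\Big(u+\frac{r^2}8\Delta u\Big)\,d\sigma ,$$
which equals $u(x)$ when $u$ is biharmonic. We let $b_k=1+\Vert\Delta u_k\Vert_{L^1(\omega_0)}$. Given $\kappa\in\rr$, we say that $(H_\kappa)$ holds if for every $\omega\subset\subset\Omega$ there exist $r\in(0,d(\omega,\partial\Omega))$ and $C>0$ such that
$$\mathcal M_ru_k\le\kappa\ln b_k+C\quad\hbox{in }\omega,\hbox{ for all }k.\eqno{(H_\kappa)}$$
As we shall see, $(H_{1/2})$ is always true. Our first result determines how much more is needed.

\begin{thm}\label{th:main}
Let $\Omega\subset\rn$ be a bounded domain, let $\Lambda>0$, and let
$$\kappa_\Lambda=\min\Big\{\frac18,\ \frac12-\frac{\Lambda}{16\pi^2}\Big\}.$$
Assume \eqref{V}, $(E)$, \eqref{energy}, and $(H_\kappa)$ for some $\kappa<\kappa_\Lambda$. Then, up to a subsequence, either (i) $(u_k)$ converges in $C^3_{loc}(\Omega)$, or (ii) \eqref{quant} holds and $u_k\to-\infty$ almost everywhere. In case (ii), if $\kappa<0$ (which is automatic when $N\ge1$), then $u_k\to-\infty$ locally uniformly in $\Omega\setminus\{x_1,\dots,x_N\}$.

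Conversely, for every $\kappa>\kappa_\Lambda$ there is a sequence satisfying \eqref{V}, $(E)$, \eqref{energy} and $(H_\kappa)$, no subsequence of which satisfies (i) or (ii).
\end{thm}

If $(b_k)$ is bounded, then $(H_\kappa)$ holds for every $\kappa$, so Theorem \ref{th:main} contains Theorem \ref{th:R}. Hyder's theorem yields \eqref{quant} on all of $\Omega$ when $S_\varphi=\emptyset$, and in that case one has the linear bound $\mathcal M_ru_k\le-cb_k$ locally for large $k$. Theorem \ref{th:main} replaces this by a logarithmic bound with the critical constant, and it allows $S_\varphi\neq\emptyset$. The two terms in $\kappa_\Lambda$ correspond to concentration on a hypersurface and at a point, and they exchange roles at $\Lambda=6\pi^2$. A finer local statement is Proposition \ref{prop:loc}. We do not decide the borderline case $\kappa=\kappa_\Lambda$ when $\Lambda>6\pi^2$.

\medskip Our second result needs no hypothesis like $(H_\kappa)$. It says that Hyder's necessary conditions are also sufficient.

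\begin{thm}\label{th:class}
Let $\Omega\subset\rn$ be a bounded convex domain, let $\varphi\not\equiv0$ be a nonpositive biharmonic function in $\Omega$, and let $\nu$ be a finite nonnegative measure on $\Omega$.

(a) The pair $(\varphi,\nu)$ is a limit pair of some sequence satisfying \eqref{V}, $(E)$ and \eqref{energy} for some $\Lambda$ if and only if (Q) holds.

(b) It is a limit pair of such a sequence with $V_k\equiv1$ if and only if (Q), (C) and (M) hold.

\noindent If $\Omega$ is an arbitrary bounded domain, these conditions are still necessary, and they imply that the restriction of $(\varphi,\nu)$ to any domain $O\subset\subset\Omega$ is a limit pair in $O$ of the corresponding type.
\end{thm}

For instance, take $\varphi=x_1^3-x_1^2$ in the unit ball. The limit measures of solutions of $\Delta^2u_k=e^{4u_k}$ with this profile are exactly the sums of an arbitrary finite measure on $\{x_1=0\}$ and of finitely many Dirac masses on $\{x_1=2/3\}$ with arbitrary weights in $16\pi^2\nn^\star$.

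The closest existence results are the following. Hyder, Iula and Martinazzi \cite{HIM} realized every $\varphi$, with any total energy less than $8\pi^2$, but did not prescribe $\nu$. They asked whether concentration at points can coexist with blow-up on $S_\varphi$. Hyder and Martinazzi \cite{HM} obtained radial examples of this in even dimensions at least six, and the example above shows that it occurs in dimension four. Multiple concentration at one point was found by Chen \cite{Ch} in the plane, and \cite{H} gives examples at points where $D^2\varphi=0$.

Several of our tools are borrowed. The splitting of $u_k$ and the scale $\beta_k^{-1/2}$ appear in \cite{ARS,H}, and Hyder already applies Theorem \ref{th:R} after a rescaling. The use of Jensen's inequality goes back to \cite{BM}. Gluing of copies of $U$ for boundary value problems was carried out in \cite{BDOP,CMM}. Our construction couples a gluing of this kind with a nonperturbative fixed point argument on $S_\varphi$, and with an approximation lemma in the spirit of the Hartogs--Rosenthal theorem.

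\medskip In Section \ref{sec:bih} we study the biharmonic part of $u_k$. Section \ref{sec:loc} contains the local quantization result, and Section \ref{sec:glue} the construction. Theorems \ref{th:main} and \ref{th:class} are proved in Sections \ref{sec:main} and \ref{sec:class}. The letters $C$ and $c$ stand for positive constants that may vary, and subsequences are not relabelled.

\section{The biharmonic part}\label{sec:bih}
For a function $f$, extended by zero outside its domain, we let
$$Gf(x)=\frac1{8\pi^2}\int_{\rn}\ln\frac1{|x-y|}\,f(y)\,dy .$$
Then $\Delta^2Gf=f$ and $\Delta Gf=\frac1{4\pi^2}|\cdot|^{-2}*f$. Given a sequence satisfying \eqref{V}, $(E)$ and \eqref{energy}, we define
$$f_k=V_ke^{4u_k},\qquad v_k=Gf_k,\qquad h_k=u_k-v_k ,$$
so that $h_k$ is biharmonic in $\Omega$. The alternative in the next proposition is known \cite{ARS,H}.

\begin{prop}\label{prop:bih}
Up to a subsequence, one of the following holds:

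\smallskip\noindent (A) $(h_k)$ is locally bounded and $(u_k)$ converges in $C^3_{loc}(\Omega)$;

\smallskip\noindent (B) $(u_k)$ has a limit pair $(\varphi,\nu)$.

\smallskip\noindent For any limit pair, $h_k/\beta_k\to\varphi$ in $C^\infty_{loc}(\Omega)$, $\varphi$ is biharmonic and nonpositive, and $\Delta\varphi>0$ on $S_\varphi$. If $S_\varphi\ne\emptyset$, then $\ln b_k=\ln\beta_k+O(1)$. Finally, $(H_\kappa)$ is equivalent to
\begin{equation}\label{Hh}
h_k\le\kappa\ln b_k+C(\omega)\quad\hbox{in every }\omega\subset\subset\Omega .
\end{equation}
It always holds for $\kappa=1/2$, and it holds for all $\kappa$ if $(b_k)$ is bounded.
\end{prop}

\step{Step \ref{sec:bih}.1 (The alternative):} By \eqref{energy}, $v_k\ge-C$ in $\Omega$, and $v_k$ and $\Delta v_k$ are bounded in $L^1(\Omega)$. In particular
\begin{equation}\label{exph}
\int_\omega e^{4h_k}\,dx\le C(\omega)\quad\hbox{for }\omega\subset\subset\Omega\hbox{ and }k\hbox{ large}.
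\end{equation}
A biharmonic function $h$ satisfies Pizzetti's formula
\begin{equation}\label{piz}
\frac1{|B_r|}\int_{B_r(x)}h\,dy=h(x)-\frac{r^2}{12}\Delta h(x).
\end{equation}
Since $|h|=2h_+-h$, this formula and interior estimates along a chain of balls give
$$\Vert h\Vert_{C^m(\omega)}\le C\big(\Vert h\Vert_{L^1(\omega_0)}+\Vert h_+\Vert_{L^1(\omega')}\big)$$
for a suitable $\omega'\subset\subset\Omega$. Let $\beta_k=\Vert h_k\Vert_{L^1(\omega_0)}$. If $(\beta_k)$ is bounded, then $(h_k)$ is bounded in $C^m_{loc}$. Hence $\Delta u_k$ is bounded in $L^1_{loc}$ and $u_k$ is locally bounded from below. Theorem \ref{th:R}, applied on an exhaustion of $\Omega$, then gives (A). If $\beta_k\to+\infty$, a subsequence of $h_k/\beta_k$ converges to a function of norm one in $L^1(\omega_0)$, and we get (B).

For any limit pair, $h_k/\beta_k\to\varphi$ in $L^1_{loc}$, hence in $C^\infty_{loc}$, and $\varphi\le0$ by \eqref{exph}.

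\step{Step \ref{sec:bih}.2 (The zero set):} Since $\varphi$ is analytic and nontrivial, $S_\varphi$ has measure zero. At a point of $S_\varphi$ the left-hand side of \eqref{piz} with $h=\varphi$ is negative, so $\Delta\varphi>0$ there. If such a point exists, the harmonic function $\Delta\varphi$ does not vanish identically on $\omega_0$, and $b_k/\beta_k\to\Vert\Delta\varphi\Vert_{L^1(\omega_0)}>0$.

\step{Step \ref{sec:bih}.3 (The hypothesis $(H_\kappa)$):} The means of $\ln|\cdot|$ and $|\cdot|^{-2}$ over spheres of a fixed radius are locally bounded functions of the center. Thus $\mathcal M_rv_k=O(1)$ and $\mathcal M_ru_k=h_k+O(1)$, which gives the equivalence with \eqref{Hh}.

Suppose that \eqref{Hh} fails, so that $h_k(x_k)-\kappa\ln b_k\to+\infty$ along a subsequence, with $x_k\to x_0\in\Omega$. This excludes (A), where $b_k$ is bounded. In case (B) we have $1\le b_k\le C\beta_k$, so $\varphi(x_0)=0$. By Step \ref{sec:bih}.2, $b_k\to+\infty$. Moreover, by \eqref{piz} the mean of $h_k$ over the ball of center $x_k$ and radius $\beta_k^{-1/2}$ is $h_k(x_k)+O(1)$. Jensen's inequality and \eqref{exph} give $h_k(x_k)\le\frac12\ln\beta_k+C$, whence $\kappa<1/2$. Proposition \ref{prop:bih} is proved.\fin

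\section{Local quantization}\label{sec:loc}
In this section we prove the following result.

\begin{prop}\label{prop:loc}
Let $(\varphi,\nu)$ be a limit pair of $(u_k)$ and let $x_0\in\Omega$. Assume either that $\varphi(x_0)<0$, or that $\varphi(x_0)=0$ and $h_k\le\kappa\ln\beta_k+C$ near $x_0$, where
$$\kappa<\min\Big\{\frac n8,\ \frac12-\frac{\nu(\{x_0\})}{16\pi^2}\Big\},\qquad n=\operatorname{rank}D^2\varphi(x_0).$$
Then $\nu=16\pi^2\alpha\delta_{x_0}$ near $x_0$ for some $\alpha\in\nn$. If $\alpha=0$, and if $\varphi(x_0)<0$ or $\kappa<0$, then $u_k\to-\infty$ uniformly near $x_0$.
\end{prop}

We use Theorem \ref{th:R} in the following rescaled form.

\begin{lem}\label{lem:resc}
Let $\ell_k\to0$ be positive, and let $u_k$ solve $(E)$ in a ball $B_\delta(y_k)$, with bounded energy and $V_k\to1$ uniformly. Assume that
$$|\Delta u_k|\le C\ell_k^{-2}+|\cdot|^{-2}*g_k\ \hbox{ with }\Vert g_k\Vert_{L^1}\le C,\qquad\ell_ke^{u_k(y_k)}\to+\infty .$$
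Then a subsequence of $\ell_k^4(V_ke^{4u_k})(y_k+\ell_kz)\,dz$ converges as measures in $\rn$ to a finite sum of Dirac masses with weights in $16\pi^2\nn^\star$, one of which is at $0$.
\end{lem}

\noindent{\it Proof:} The functions $\tilde u_k(z)=u_k(y_k+\ell_kz)+\ln\ell_k$ solve an equation like $(E)$ and satisfy $\int_{B_R(0)}|\Delta\tilde u_k|\,dz\le C(R^4+R^2)$. Theorem \ref{th:R} applies in every $B_R(0)$. Since $\tilde u_k(0)\to+\infty$, its second alternative holds and $0$ is a concentration point. We conclude by a diagonal argument and the energy bound.\fin

\medskip We turn to Proposition \ref{prop:loc}. Let $\ell_k=\beta_k^{-1/2}$ and fix $M>\nu(\{x_0\})$. If $\varphi(x_0)=0$, we take $M$ so close to $\nu(\{x_0\})$ that
\begin{equation}\label{choiceM}
8\kappa<\min\{n,4-a\},\qquad\hbox{where }a:=\frac M{2\pi^2}.
\end{equation}
We write $B_r=B_r(x_0)$ and choose $\delta<1/10$ such that $\overline B_{4\delta}\subset\Omega$ and $\int_{B_{4\delta}}f_k\,dx\le M$ for $k$ large. We also take $\delta$ so small that, on $\overline B_{2\delta}$, either $\varphi<0$ or the assumed bound on $h_k$ holds. To identify $\nu$, we are free to pass to subsequences.

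\step{Step \ref{sec:loc}.1 (Removing the concentration points):} We claim that there are sets $E_k$ such that $\one_{E_k}f_k\,dx$ converges to a finite sum of Dirac masses with weights in $16\pi^2\nn$, and
\begin{equation}\label{good}
f_k\le C\ell_k^{-4}\ \hbox{ in }B_{\ell_k}(x),\quad\hbox{for all }x\in B_{2\delta}\setminus E_k .
\end{equation}

\noindent{\it Proof of the claim:} Since $|\Delta h_k|\le C\ell_k^{-2}$ locally, Lemma \ref{lem:resc} applies at any points $y_k\in\overline B_{3\delta}$ with $\ell_ke^{u_k(y_k)}\to+\infty$. We select such sequences $y_{1,k},y_{2,k},\dots$ one after the other, at mutual distances at least $\ell_k$, as long as this is possible along a subsequence. The balls $B_{\ell_k/2}(y_{p,k})$ are disjoint and each carries energy at least $16\pi^2+o(1)$. So the process stops after $P\ge0$ steps, and then $\ell_ke^{u_k}\le C$ in $\overline B_{3\delta}\setminus\bigcup_pB_{\ell_k}(y_{p,k})$.

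Let $\sigma_p$ be the measure given by Lemma \ref{lem:resc} at $y_{p,k}$. We may assume that the $y_{p,k}$ converge and that $(y_{q,k}-y_{p,k})/\ell_k\to z_{pq}\in\rn\cup\{\infty\}$. Choose $R\in(2,3)$ such that no atom of any $\sigma_p$ is at distance $R$ from one of the $z_{pq}$. Then the energy of
$$B_{R\ell_k}(y_{p,k})\setminus\bigcup_{q<p}B_{R\ell_k}(y_{q,k})$$
tends to an element of $16\pi^2\nn$. The claim follows with $E_k=\bigcup_pB_{R\ell_k}(y_{p,k})$.\fin

\step{Step \ref{sec:loc}.2 (Pointwise estimate):} We claim that for $x\in B_{2\delta}\setminus E_k$,
\begin{equation}\label{jensen}
e^{4v_k(x)}\le C\int_{B_{4\delta}}\frac{d\pi_k(y)}{(|x-y|+\ell_k)^a},
\end{equation}
where $\pi_k$ is the probability measure proportional to $\one_{B_{4\delta}}f_k\,dy$.

\smallskip\noindent{\it Proof of the claim:} The function $y\mapsto\ln\frac{|x-y|+\ell_k}{|x-y|}$ is at most $\ln2$ outside $B_{\ell_k}(x)$, and its integral over $B_{\ell_k}(x)$ is $O(\ell_k^4)$. With \eqref{good} and $|x-y|+\ell_k<1$, we obtain
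$$v_k(x)\le\frac M{8\pi^2}\int_{B_{4\delta}}\ln\frac1{|x-y|+\ell_k}\,d\pi_k(y)+C .$$
Jensen's inequality gives \eqref{jensen}.\fin

\step{Step \ref{sec:loc}.3 (No energy remains):} We claim that $\int_{B_{2\delta}\setminus E_k}f_k\,dx\to0$ if $\delta$ is small.

\smallskip\noindent{\it Proof of the claim:} If $\varphi(x_0)<0$, then $h_k\le-c\beta_k$ in $B_{2\delta}$, while $v_k\le C\ln\beta_k$ in $B_{2\delta}\setminus E_k$ by \eqref{jensen}. The claim follows in this case.

Assume that $\varphi(x_0)=0$. Then $D^2\varphi(x_0)$ is nonpositive. We use orthonormal coordinates $x=(x',x'')\in\rr^n\times\rr^{4-n}$ in which $D^2_{x'}\varphi(x_0)$ is negative definite. For $\delta$ small and $k$ large, $D^2_{x'}h_k\le-2c\beta_k\,\mathrm{Id}$ on $\overline B_{2\delta}$. Fix $x''$, and let $\xi$ maximize $h_k(\cdot,x'')$ on the corresponding slice of $\overline B_{2\delta}$. The slice is convex, so on it
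$$h_k(x',x'')\le\kappa\ln\beta_k+C-c\beta_k|x'-\xi|^2 .$$
The integral of $e^{4h_k}$ over the slice is therefore at most $C\ell_k^{n-8\kappa}$. By \eqref{jensen} and Fubini's theorem,
$$\int_{B_{2\delta}\setminus E_k}f_k\,dx\le C\ell_k^{n-8\kappa}\int_{|x''|\le1}\frac{dx''}{(|x''|+\ell_k)^a}\le C\,\ell_k^{\min\{n,4-a\}-8\kappa}\,|\ln\ell_k| .$$
When $n=4$, the middle integral is read as $\ell_k^{-a}$. The right-hand side tends to $0$ by \eqref{choiceM}.\fin

\step{Step \ref{sec:loc}.4 (Proof of Proposition \ref{prop:loc}):} By Steps \ref{sec:loc}.1 and \ref{sec:loc}.3, $\nu$ is a finite sum of Dirac masses with weights in $16\pi^2\nn$ in $B_{2\delta}$. This is the first assertion. If $\alpha=0$, we may take $M$ arbitrarily small. For $M<16\pi^2$, Lemma \ref{lem:resc} shows that $\ell_ke^{u_k}$ is bounded on $\overline B_{3\delta}$, so we can take $E_k=\emptyset$ along the whole sequence. Then \eqref{jensen} gives
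$$u_k\le h_k+\frac M{16\pi^2}\ln\beta_k+C\quad\hbox{in }B_{2\delta},$$
and the second assertion follows.\fin

\section{Construction of blowing-up solutions}\label{sec:glue}
Let $O\subset\rn$ be a bounded domain and $K=\overline O$. We are given:
\begin{itemize}
\item disjoint closed balls $B_j=\overline B_\delta(p_j)\subset O$ and numbers $m_j\in(0,16\pi^2)$, for $1\le j\le J$; we let $B=\bigcup_jB_j$;
\item distinct points $q_i\in O\setminus B$ and integers $N_i\ge1$, for $1\le i\le I$;
\item functions $\Phi_t$, biharmonic near $K$, that depend affinely on $t\in\mathcal T=[\frac12,2]^J$.
\end{itemize}
We allow $I=0$ or $J=0$. Let $\Theta_j(t)=\max_{B_j}\Phi_t$. For a symmetric matrix $A$ and distinct points $y_1,\dots,y_N\in\rn$, let
$$F_{A,N}(y)=\frac12\sum_{a}Ay_a\cdot y_a-2\sum_{a<b}\ln|y_a-y_b| .$$
We consider the following conditions, for all $t\in\mathcal T$:

\smallskip\noindent (P1) $\Phi_t<\min\{0,\Theta_1(t),\dots,\Theta_J(t)\}$ on $K\setminus\bigcup_jB_{\delta/2}(p_j)$.

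\smallskip\noindent (P2) $\Theta_j(t)<0$ if $t_j=\frac12$, and $\Theta_j(t)>0$ if $t_j=2$.

\smallskip\noindent (P3) $\nabla\Phi_t(q_i)=0$, the matrix $A_i=D^2\Phi_t(q_i)$ does not depend on $t$, and $F_{A_i,N_i}$ has a nondegenerate critical point.

\begin{prop}\label{prop:glue}
Assume (P1) and (P2).

(a) If (P3) holds, then for all large $\beta$ there exist $t\in\mathcal T$ and a nonnegative $f\in L^\infty(O)$ such that $u=\beta\Phi_t+Gf$ satisfies $f=e^{4u}$ in $O$. Moreover, $f\le1$ in a fixed neighborhood of $\partial O$, $\int_{B_j}f\,dx=m_j$ for all $j$, and
$$\one_{O\setminus B}\,f\,dx\rightharpoonup\sum_{i}16\pi^2N_i\delta_{q_i}\quad\hbox{as measures on }K,\hbox{ when }\beta\to+\infty .$$

(b) If all $N_i=1$, the same holds without (P3), except that $f=Ve^{4u}$ for a measurable $V$ with $|V-1|\le C/\beta$.
\end{prop}

In case (a), $u$ is a smooth solution of $\Delta^2u=e^{4u}$ in $O$. In case (b), the potential can be made continuous as follows. Approximate $V$ almost everywhere by smooth functions $V_n$ obeying the same bound, and let $u_n=\beta\Phi_t+G(\one_OV_ne^{4u})$. Then $u_n\in C^4(O)$, $u_n\to u$ uniformly on $K$, and $u_n$ solves $(E)$ with the continuous potential $V_ne^{4(u-u_n)}$. We call this {\it smoothing}. It does not change the biharmonic part.

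\step{Step \ref{sec:glue}.1 (One bubble):} Let $X$ be the space of continuous functions on $\rn$ with finite norm $\Vert\phi\Vert=\sup|\phi(z)|/(1+|z|)$. The function $U-G(e^{4U})$ is biharmonic and grows at most logarithmically, so it is a constant $c_U$.

We claim that there is $C_1>0$ with the following property. If $\mu>0$ is small, $\mu^{-2/3}\le L\le\mu^{-1}$, and $R\in X$ satisfies $\Vert R\Vert\le\mu$, then there is $(\phi,e)\in X\times\rn$, depending continuously on $(\mu,L,R)$, such that $\Vert\phi\Vert+|e|\le C_1\mu$ and
\begin{equation}\label{onebubble}
U+\phi=G\big(\one_{\{|z|\le L\}}e^{4(U+\phi)}\big)+c_U+R+e\cdot z .
\end{equation}

\noindent{\it Proof of the claim:} Observe first that
\begin{equation}\label{Gest}
|g|\le(1+|z|)^{-6}\quad\Longrightarrow\quad|Gg|\le C\ln(2+|z|)\ \hbox{ and }\ |\nabla Gg|\le C .
\end{equation}
Hence $T\phi=4G(e^{4U}\phi)$ is a compact operator on $X$. It is symmetric for $\langle\phi,\psi\rangle=\int e^{4U}\phi\psi\,dz$. Let $Z_m=\partial_mU$ for $1\le m\le4$, and $Z_0=1+z\cdot\nabla U$. Translating and dilating the identity $U=G(e^{4U})+c_U$, we get $TZ_m=Z_m$ and $TZ_0=Z_0+1$. The operator
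$$\mathcal L(\phi,e)=\big(\phi-T\phi-e\cdot z,\ (\langle\phi,Z_m\rangle)_{1\le m\le4}\big)$$
is a compact perturbation of the identity of $X\times\rn$. We show that it is injective, hence invertible.

Let $\mathcal L(\phi,e)=0$. Pairing the first component with $Z_m$ gives $0=\langle e\cdot z,Z_m\rangle=-4\pi^2e_m$, so $e=0$. Pairing with $Z_0$ gives $\langle\phi,1\rangle=0$, so $\phi=T\phi$ tends to $0$ at infinity. By stereographic projection, $\Delta^2\phi=4e^{4U}\phi$ becomes $P\phi=24\phi$ away from the pole, where $P$ is the Paneitz operator of the unit sphere $\mathbb S^4$. The singularity at the pole is removable, because $\phi$ is bounded whereas the fundamental solution and its derivatives are not. On spherical harmonics of degree $d$, $P$ acts as $d(d+1)(d+2)(d+3)$. Thus $\phi$ has degree one, that is, it is a combination of $Z_0,\dots,Z_4$. Since $Z_0\to-1$ at infinity and $\langle\phi,Z_m\rangle=0$ for $m\ge1$, we get $\phi=0$.

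Equation \eqref{onebubble} follows from $\mathcal L(\phi,e)=(R+\mathcal N(\phi),0)$, where
$$\mathcal N(\phi)=G\big(\one_{\{|z|\le L\}}e^{4U}(e^{4\phi}-1-4\phi)\big)-G\big(\one_{\{|z|>L\}}e^{4U}(1+4\phi)\big).$$
Let $C_1=2\Vert\mathcal L^{-1}\Vert$. If $\Vert\phi\Vert\le2C_1\mu$, then $|\phi|\le4C_1$ for $|z|\le L$. By \eqref{Gest}, $\Vert\mathcal N(0)\Vert\le CL^{-2}=o(\mu)$, and $\mathcal N$ has Lipschitz constant $O(\mu+L^{-1})$ on the ball of radius $2C_1\mu$. The contraction principle with parameters proves the claim.\fin

\step{Step \ref{sec:glue}.2 (The unknowns):} Let $\ell=\beta^{-1/2}$ and $\rho=\beta^{-2}$. We attach $N_i$ indices $a$ to each $q_i$, and we write $i(a)=i$ for them. In case (a), let $F$ be the sum of the functions $F_{A_i,N_i}$, each in its own variables, and let $y^0=(y_a^0)$ be a nondegenerate critical point of $F$. Let $\mathcal Y$ be the closed ball of center $y^0$ and radius $\sigma$, where $\sigma>0$ is small and independent of $\beta$. In case (b), let $\mathcal Y=\{0\}$. For $y\in\mathcal Y$ we set
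$$x_a=q_{i(a)}+\ell y_a,\qquad D_a=\overline B_\rho(x_a).$$
For large $\beta$ the $D_a$ lie in $O\setminus B$, at mutual distances at least $c\ell$.

Let $\mathcal K$ be the set of all $\xi=(t,y,f_0,(f_j)_j,(g_a)_a)$ with $t\in\mathcal T$, $y\in\mathcal Y$, $0\le f_0\le\one_O$ and
\begin{gather*}
0\le f_j\le e^{\beta^2}\one_{B_j},\qquad\int f_j\,dx=m_j,\\
0\le g_a\le e^{\beta^2}\one_{\overline B_\rho(0)},\qquad M_a:=\int g_a\,dx\in\big[16\pi^2-\beta^{-1},16\pi^2+\beta^{-1}\big].
\end{gather*}
With the weak-$*$ topology of $L^\infty$ on the densities, $\mathcal K$ is a nonempty, convex, compact and metrizable set. To $\xi\in\mathcal K$ we associate
$$h=\beta\Phi_t,\qquad f=f_0+\sum_jf_j+\sum_ag_a(\cdot-x_a),\qquad u=h+Gf .$$
The constants below depend neither on $\beta$ nor on $\xi$. In particular $\int f\,dx\le C$.

\step{Step \ref{sec:glue}.3 (A map $\xi\mapsto\xi'$ of $\mathcal K$ into itself):} We define the components of $\xi'$ in three groups.

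\smallskip\noindent{\it The balls $B_j$.} Let
$$\theta=\frac{\sqrt\beta}{\max\{\sqrt\beta,\Vert Gf\Vert_{L^\infty(B)}\}}\in(0,1],\qquad W_j=\int_{B_j}e^{4(h+\theta Gf)}\,dx ,$$
and, with $\Pi$ the nearest point projection of $\rr$ onto $[\frac12,2]$,
$$f_j'=\frac{m_j}{W_j}\,e^{4(h+\theta Gf)}\one_{B_j},\qquad t_j'=\Pi\Big(t_j-\ln\frac{W_j}{m_j}\Big).$$
Since $|\theta Gf|\le\sqrt\beta$ on $B$ and the $\Phi_t$ are uniformly Lipschitz,
\begin{equation}\label{W}
\ln W_j=4\beta\Theta_j(t)+O(\sqrt\beta).
\end{equation}
Hence $f_j'\le e^{C\sqrt\beta}$, and by (P1), $f_j'\le1$ outside $B_{\delta/2}(p_j)$.

\smallskip\noindent{\it The balls $D_a$.} Let $H_a=u-G(g_a(\cdot-x_a))$. On $D_a$, the potentials of $f_0$, of the $f_j$, and of the $g_b(\cdot-x_b)$ with $i(b)\ne i(a)$ are bounded in $C^2$. The remaining densities are supported at distance at least $c\ell$ from $D_a$. Therefore
\begin{equation}\label{Ha}
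H_a(x_a)=\beta\Phi_t(x_a)+O(\ln\beta),\qquad|\nabla H_a|+|D^2H_a|\le C\beta\ \hbox{ on }D_a .
\end{equation}
We define $\mu_a>0$ by
\begin{equation}\label{mu}
\Big(\frac{M_a}{8\pi^2}-1\Big)\ln\mu_a=H_a(x_a)-c_U .
\end{equation}
By (P1) and \eqref{Ha}, $e^{-C\beta}\le\mu_a\le e^{-c\beta}$. Let $L_a=\rho/\mu_a$. For $|z|\le L_a$ we set
$$R_a(z)=H_a(x_a+\mu_az)-H_a(x_a)-\mu_a\nabla H_a(x_a)\cdot z ,$$
and for $|z|>L_a$ we set $R_a(z)=R_a(L_az/|z|)$. By \eqref{Ha}, $\Vert R_a\Vert\le C\beta\rho\mu_a\le\mu_a$. Let $(\phi_a,e_a)$ be given by Step \ref{sec:glue}.1 for $(\mu_a,L_a,R_a)$, and define
$$g_a'(x)=\mu_a^{-4}e^{4(U+\phi_a)(x/\mu_a)}\one_{\{|x|\le\rho\}},\qquad E_a=\ell\Big(\nabla H_a(x_a)-\frac{e_a}{\mu_a}\Big).$$
Then $\int g_a'\,dx=16\pi^2+O(\mu_a)$, $g_a'\le e^{C\beta}$, and $g_a'\le C\mu_a^4\rho^{-8}\le1$ for $|x|\ge\rho/2$.

In case (b) we let $y'=0$. In case (a), (P3) gives $\ell\nabla h(x_a)=A_{i(a)}y_a+O(\ell)$. For $b\ne a$ with $i(b)=i(a)$, we have
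$$\ell\,\nabla G\big(g_b(\cdot-x_b)\big)(x_a)=-\frac{M_b}{8\pi^2}\,\frac{y_a-y_b}{|y_a-y_b|^2}+O(\rho/\ell).$$
Since $|e_a|\le C_1\mu_a$, the vector $E=(E_a)_a$ equals $\nabla F(y)+O(\ell)$. We let
$$y'=y-\big(D^2F(y^0)\big)^{-1}E .$$
Then $|y'-y^0|\le C\sigma^2+C\ell\le\sigma$, provided $\sigma$ is small and then $\beta$ is large.

\smallskip\noindent{\it The rest of the domain.} With $O'=O\setminus(B\cup\bigcup_aD_a)$, we let $f_0'=\min\{1,e^{4u}\}\one_{O'}$.

\smallskip Thus $\xi'\in\mathcal K$ for all large $\beta$. Fix such a $\beta$. If $\xi_n\to\xi$ in $\mathcal K$, the corresponding densities are uniformly bounded and converge weakly-$*$, so their potentials converge in $C^2(K)$. It follows that $\theta$, $W_j$, $\mu_a$, $E_a$ and $R_a\in X$ converge, and that the new densities converge boundedly almost everywhere. The map is therefore continuous, and by the Schauder--Tychonoff theorem it has a fixed point $\xi$. From now on we work with this fixed point. Note that $f_0$ then vanishes outside $O'$.

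\step{Step \ref{sec:glue}.4 (The equation in $B$):} We claim that $\theta=1$ and $W_j=m_j$ for large $\beta$, so that $f=e^{4u}$ in $B$.

\smallskip\noindent{\it Proof of the claim:} In the interior of $B_j$, the function $\hat u=h+\theta Gf+\frac14\ln(\theta m_j/W_j)$ is smooth and satisfies
$$\Delta^2\hat u=\theta f_j=e^{4\hat u},\qquad\int_{B_j}e^{4\hat u}\,dx\le m_j<16\pi^2,\qquad|\Delta\hat u|\le C\ell^{-2}+|\cdot|^{-2}*f .$$
Suppose that $\ell^4\max_{B_j}\theta f_j\to+\infty$ along a sequence $\beta\to+\infty$. The maximum is then attained in $B_{\delta/2}(p_j)$, and Lemma \ref{lem:resc} at a maximum point gives $m_j\ge16\pi^2$, a contradiction. Hence $\theta f\le C\ell^{-4}$ in a fixed neighborhood of $B$. Splitting the integral at distance $\ell$, we get $-C\le\theta Gf\le C\ln\beta$ on $B$. If $\theta<1$, then $\Vert\theta Gf\Vert_{L^\infty(B)}=\sqrt\beta$, which is impossible for large $\beta$. So $\theta=1$.

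If $t_j=2$, then $\ln(W_j/m_j)>0$ by (P2) and \eqref{W}, so $t_j'<t_j$. In the same way, $t_j=\frac12$ gives $t_j'>t_j$. Therefore $t_j\in(\frac12,2)$, and $t_j'=t_j$ means that $W_j=m_j$.\fin

\step{Step \ref{sec:glue}.5 (Proof of Proposition \ref{prop:glue}):} We have $f\le1$ outside the balls $B_{\delta/2}(p_j)$ and $B_{\rho/2}(x_a)$, which are at distance at least $\rho/2$ from $O'$. Hence $Gf\le C\ln\beta$ on $O'$, and (P1) gives $u\le-c\beta$ there. So $f=e^{4u}\le e^{-c\beta}$ on $O'$.

Now let $x=x_a+\mu_az\in D_a$. A change of variables gives
$$u(x)=H_a(x)+G\big(\one_{\{|\cdot|\le L_a\}}e^{4(U+\phi_a)}\big)(z)-\frac{M_a}{8\pi^2}\ln\mu_a .$$
Using \eqref{mu}, the definition of $R_a$ and \eqref{onebubble}, we obtain
$$u(x)+\ln\mu_a=(U+\phi_a)(z)+\ell^{-1}E_a\cdot(x-x_a).$$
In other words, $f=Ve^{4u}$ on $D_a$ with $V(x)=\exp(-4\ell^{-1}E_a\cdot(x-x_a))$. In case (a), $y'=y$ means that $E=0$, so $V=1$. In case (b), \eqref{Ha} gives $|V-1|\le C\beta\rho=C/\beta$. The assertions about masses follow from the definition of $\mathcal K$ and the bound on $O'$.\fin

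\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\step{Step \ref{sec:main}.1 (Quantization):} In case (A) of Proposition \ref{prop:bih} we get (i). Otherwise, let $(\varphi,\nu)$ be a limit pair. Let $x_0\in S_\varphi$. By Proposition \ref{prop:bih}, $D^2\varphi(x_0)$ has rank at least one and $h_k\le\kappa\ln\beta_k+C$ near $x_0$. Also $\nu(\{x_0\})\le\Lambda$. Since $\kappa<\kappa_\Lambda$, Proposition \ref{prop:loc} applies at $x_0$, and it applies as well at every point of $\Omega\setminus S_\varphi$. As $\nu(\Omega)\le\Lambda$, we obtain \eqref{quant}.

The same proposition shows that $u_k\to-\infty$ locally uniformly outside the null set $S_\varphi\cup\{x_1,\dots,x_N\}$, and outside $\{x_1,\dots,x_N\}$ if $\kappa<0$. If $N\ge1$, then $\Lambda\ge16\pi^2$ and $\kappa<-1/2$.

\medskip It remains to prove the converse. Since $b_k\ge1$, the condition $(H_\kappa)$ weakens as $\kappa$ increases, so the two examples below suffice. We may assume that $0\in\Omega$, and we index the examples by $\beta\to+\infty$.

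\step{Step \ref{sec:main}.2 (A counterexample for $\kappa=\frac18$):} This is a variant of the hyperplane examples of \cite{ARS,HIM}. Let $h=-\beta x_1^2+\frac18\ln\beta+\frac14\ln\gamma$ with $\gamma>0$, so that $e^{4h}=\gamma\sqrt\beta e^{-4\beta x_1^2}$. The logarithm is locally integrable on hyperplanes, and therefore
$$\sup_{x\in\overline\Omega}\int_\Omega\big(1+\big|\ln|x-y|\big|\big)e^{4h(y)}\,dy\le C\gamma$$
uniformly in $\beta$. For a fixed small $\gamma$, the map $w\mapsto G(\one_\Omega e^{4(h+w)})$ is a contraction of the unit ball of $C^0(\overline\Omega)$. Let $w$ be its fixed point. Then $u=h+w$ solves $\Delta^2u=e^{4u}$ with energy at most $\Lambda$, and \eqref{Hh} holds with $\kappa=\frac18$. Every limit of $e^{4u}\,dx$ is bounded above and below by positive multiples of the surface measure on $\Omega\cap\{x_1=0\}$. Thus neither (i) nor (ii) holds.

\step{Step \ref{sec:main}.3 (A counterexample for $\kappa>\frac12-\frac\Lambda{16\pi^2}$):} Choose $M=m+16\pi^2I<\Lambda$, with $m\in(0,16\pi^2)$ and $I\in\nn$, such that $\kappa>\frac12-\frac M{16\pi^2}$. We apply Proposition \ref{prop:glue}(b) with
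$$O=B_1(0),\quad J=1,\quad p_1=0,\quad\delta=\tfrac12,\quad m_1=m,\quad\Phi_t=-|x|^2+\tfrac{t-1}{32},$$
and any $I$ points $q_i$ with $\frac12<|q_i|<1$. We get $u=h+Gf$ with $h=\beta\Phi_t$. This formula defines $u$ on $\rn$, and $e^{4u}\le Ce^{-3\beta|x|^2}$ for $|x|\ge1$.

Let $\lambda=e^{-\beta^2}$. We add to $f$ the restriction of $e^{4u}$ to $\lambda^{-1}\Omega\setminus O$. On $\lambda^{-1}\Omega$, this changes $u$ by at most
$$Ce^{-\beta}\ln(2+|x|)\le C\beta^2e^{-\beta}.$$
After smoothing, we obtain a solution $\tilde u=h+G\tilde f$ of $(E)$ in $\lambda^{-1}\Omega$, with $\tilde f=\Delta^2\tilde u$, whose potential tends uniformly to $1$. Its energy $M_\beta$ tends to $M$, and its energy outside $O$ tends to $0$.

Finally, let $u_\beta(x)=\tilde u(x/\lambda)-\ln\lambda$ for $x\in\Omega$. The energy measure of $u_\beta$ converges to $M\delta_0$, so neither (i) nor (ii) holds. The biharmonic part of $u_\beta$ is
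$$h_\beta(x)=h(x/\lambda)+\Big(1-\frac{M_\beta}{8\pi^2}\Big)\beta^2\le\Big(\frac12-\frac M{16\pi^2}+o(1)\Big)2\beta^2 .$$
Since $\Delta h_\beta=8\beta\lambda^{-2}$, we have $\ln b_\beta=2\beta^2+O(\ln\beta)$. Hence \eqref{Hh} holds, and Theorem \ref{th:main} is proved.\fin

\section{Proof of Theorem \ref{th:class}}\label{sec:class}

\step{Step \ref{sec:class}.1 (Necessity):} This part is due to Hyder \cite{H}, and we include a short proof. Property (Q) follows from Proposition \ref{prop:loc}. Assume that $V_k\equiv1$, and let $Y\in C_c^\infty(\Omega,\rn)$. We expand $\int\operatorname{div}(Ye^{4u_k})\,dx=0$ and symmetrize the term containing $\nabla v_k$:
\begin{equation}\label{poh}
\int(\operatorname{div}Y+4Y\cdot\nabla h_k)f_k\,dx=\frac1{4\pi^2}\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}f_k(x)f_k(y)\,dx\,dy .
\end{equation}
The right-hand side is bounded. Dividing by $\beta_k$, we get $\int Y\cdot\nabla\varphi\,d\nu=0$ for all $Y$, which is (C).

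Suppose that $D^2\varphi(x_0)$ is negative definite and that $M=\nu(\{x_0\})>0$. In a small closed ball around $x_0$, the point $x_0$ is the only critical point of $\varphi$, so $\nu=M\delta_{x_0}$ there by (C). For large $k$, $h_k$ is concave in this ball and has an interior maximum point $x_k\to x_0$. Take $Y=\chi(x)(x-x_k)$, where $\chi\ge0$ is supported in the ball and equals $1$ near $x_0$. Then $Y\cdot\nabla h_k\le0$, and \eqref{poh} gives $4M\ge M^2/(4\pi^2)$ in the limit. This is (M).

\medskip We now prove sufficiency. Let $O$ be a bounded domain and $K=\overline O$. Let $\mathcal B$ be the space of functions that are biharmonic near $K$. In Steps \ref{sec:class}.2 to \ref{sec:class}.5, $\varphi\not\equiv0$ is any function that is biharmonic and nonpositive in a connected neighborhood of $K$, and $S=K\cap\{\varphi=0\}$.

\step{Step \ref{sec:class}.2 (Approximation on the zero set):} Let $P\subset O$ be finite, let $\chi\in C^0(S\cup P)$, let $(A_p)_{p\in P}$ be symmetric matrices, and let $\eta>0$. We claim that there is $\psi\in\mathcal B$ such that
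$$|\psi-\chi|<\eta\ \hbox{ on }S\cup P,\qquad\nabla\psi(p)=0\ \hbox{ and }\ D^2\psi(p)=A_p\ \hbox{ for }p\in P .$$

\noindent{\it Proof of the claim:} As in Step \ref{sec:bih}.2, $S$ has measure zero and $\Delta\varphi>0$ on $S$. We first show that no component $D$ of $\rn\setminus S$ is contained in $K$. Otherwise $\partial D\subset S$, so the harmonic function $\Delta\varphi$ is positive in $D$. Then $\varphi$ is superharmonic in $D$ and vanishes on $\partial D$, which contradicts $\varphi<0$ in $D$. Consequently, every component of $\rn\setminus(S\cup P)$ meets $\rn\setminus K$.

Next we show that the linear map
$$\psi\in\mathcal B\ \longmapsto\ \big(\psi|_{S\cup P},\ (\nabla\psi(p),D^2\psi(p))_{p\in P}\big)$$
has dense range. A continuous linear form that vanishes on the range is a distribution $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ is a measure on $S\cup P$ and $\Sigma_1$ is a combination of first and second derivatives of Dirac masses at $P$. Since $\ln|\cdot-x|\in\mathcal B$ for $x\notin K$, the potential $G\Sigma$ vanishes outside $K$. By analyticity it vanishes outside $S\cup P$. Away from $P$ it is a locally integrable function, and $S$ has measure zero, so $G\Sigma$ is supported in $P$. Hence $\Sigma=\Delta^2G\Sigma$ is either zero or of order at least four. Its order is at most two, so $\Sigma=0$, and then $\Sigma_0=\Sigma_1=0$. The Hahn--Banach theorem gives the density.

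In particular, some finite dimensional subspace of $\mathcal B$ is mapped onto the space of all values of $(\nabla\psi(p),D^2\psi(p))_{p\in P}$. A small correction in this subspace makes the conditions on the derivatives exact.\fin

\step{Step \ref{sec:class}.3 (A family $\Phi_t$):} Let $p_1,\dots,p_J\in S\cap O$ and $q_1,\dots,q_I\in O\setminus S$ be distinct. Let $\delta$ be so small that the balls $B_j=\overline B_\delta(p_j)$ are disjoint, lie in $O$, and contain no $q_i$. Take continuous functions $\chi_j$ supported in $B_{\delta/2}(p_j)$ with $0\le\chi_j\le1=\chi_j(p_j)$. By Step \ref{sec:class}.2, there are $\psi_j\in\mathcal B$ such that $|\psi_j-\chi_j|\le\frac1{20J}$ on $S$, the gradient of $\psi_j$ vanishes at all the $p_l$ and $q_i$, and
$$D^2\psi_j(p_l)=\delta_{jl}\,\mathrm{Id},\qquad D^2\psi_j(q_i)=0 .$$
For $\eps>0$ and $t\in\mathcal T$, we define
\begin{equation}\label{family}
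\Phi_t=\varphi+\eps\Big(\sum_jt_j\psi_j-1\Big).
\end{equation}
We have $|\sum_jt_j(\psi_j-\chi_j)|\le\frac1{10}$ on $S$. As $\eps\to0$, $\varphi/\eps\to-\infty$ uniformly on $K$ outside any neighborhood of $S$. So for $\eps$ small and all $t\in\mathcal T$,
$$|\Theta_j(t)-\eps(t_j-1)|\le\frac\eps5,\qquad\Phi_t\le-\frac{4\eps}5\ \hbox{ on }K\setminus\bigcup_jB_{\delta/2}(p_j).$$
Thus (P1) and (P2) hold. Moreover, $\Phi_t$ and $\varphi$ have the same gradient and Hessian at the $q_i$.

\step{Step \ref{sec:class}.4 (Equilibrium configurations):} Let $A$ be a symmetric matrix. We claim that if $N=1$, or if $A$ is not negative definite, then $A$ is a limit of matrices $A'$ for which $F_{A',N}$ has a nondegenerate critical point.

\smallskip\noindent{\it Proof of the claim:} If $N=1$, any invertible $A'$ will do. Otherwise we may take $A'=\operatorname{diag}(\lambda_1,\dots,\lambda_4)$ in an orthonormal basis, with $\lambda_1>0$. Let $s$ minimize
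$$\frac{\lambda_1}2\sum_as_a^2-2\sum_{a<b}\ln(s_b-s_a)\quad\hbox{on }\{s_1<\dots<s_N\};$$
this is Stieltjes' classical configuration of rescaled Hermite zeros. Then $y_a=(s_a,0,0,0)$ is a critical point of $F_{A',N}$. Let $Q$ be the matrix of the nonnegative quadratic form $2\sum_{a<b}(\zeta_a-\zeta_b)^2/(s_a-s_b)^2$ on $\rr^N$. The Hessian of $F_{A',N}$ at $y$ is block diagonal, with blocks $\lambda_1\mathrm{Id}+Q$ and $\lambda_m\mathrm{Id}-Q$ for $m=2,3,4$. Since $Q$ depends only on $\lambda_1$ and $N$, it suffices to move $\lambda_2,\lambda_3,\lambda_4$ slightly off its spectrum.\fin

\step{Step \ref{sec:class}.5 (Simple pairs):} We say that $(\varphi,\nu)$ is {\it attained} if there are solutions of $(E)$ in $O$, with $V_k\to1$ uniformly, such that $u_k/\beta_k\to\varphi$ in $L^1(O)$ for some $\beta_k\to+\infty$, and $V_ke^{4u_k}\,dx\rightharpoonup\nu$ as measures on $K$. We say that it is {\it exactly attained} if one can take $V_k\equiv1$. By a diagonal argument, both classes of pairs are closed under these convergences.

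Consider a measure of the form
\begin{equation}\label{simple}
\nu=\sum_jm_j\delta_{p_j}+\sum_i16\pi^2N_i\delta_{q_i},\qquad0<m_j<16\pi^2,\quad N_i\in\nn^\star,
\end{equation}
with distinct points $p_j\in S\cap O$ and $q_i\in O\setminus S$. We claim that $(\varphi,\nu)$ is attained if all $N_i=1$. We also claim that it is exactly attained if every $q_i$ is a critical point of $\varphi$ and $D^2\varphi(q_i)$ is not negative definite when $N_i\ge2$.

\smallskip\noindent{\it Proof of the claim:} In the first case, we apply Proposition \ref{prop:glue}(b) to the family \eqref{family}, and then smoothing. In the second case, Steps \ref{sec:class}.2 and \ref{sec:class}.4 provide $\psi\in\mathcal B$, arbitrarily small on $K$, such that $\Phi_t+\psi$ satisfies (P3). We take it so small that the strict inequalities (P1) and (P2) persist and $|\psi|\le\eps$ on $K$, and we apply Proposition \ref{prop:glue}(a).

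In both cases $Gf$ is bounded in $L^1(O)$, so $\Vert u/\beta-\varphi\Vert_{L^1(O)}\le C(\delta)\eps+C/\beta$. The energy in $B_j$ is $m_j$, and the remaining energy converges to $\sum_i16\pi^2N_i\delta_{q_i}$. We conclude by letting $\beta\to+\infty$, then $\eps\to0$, and finally $\delta\to0$.\fin

\step{Step \ref{sec:class}.6 (General pairs):} Let $(\varphi,\nu)$ be as in Theorem \ref{th:class}, with $\Omega$ any bounded domain, and let $O\subset\subset\Omega$. We replace $\nu$ by its restriction to $O$. We claim that the pair is attained under (Q), and exactly attained under (Q), (C) and (M).

\smallskip\noindent{\it Proof of the claim:} The zeros of $\varphi$ with invertible Hessian form a discrete set. On this set we keep finitely many atoms of $\nu$. On the rest of $S\cap O$ we approximate $\nu$ by finitely many atoms placed at zeros with singular Hessian. Decreasing the weights slightly and using the closedness of the two classes, we may assume that
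$$\nu=\sum_j(m_j+16\pi^2n_j)\delta_{p_j}+\sum_i16\pi^2N_i\delta_{q_i},$$
with $p_j$, $q_i$, $m_j$, $N_i$ as in \eqref{simple} and $n_j\in\nn$. Under (M), we may also assume that $D^2\varphi(p_j)$ is singular whenever $n_j\ge1$.

Assume only (Q). Since $O\setminus S$ is dense in $O$, we can approximate $16\pi^2n_j\delta_{p_j}$ and $16\pi^2N_i\delta_{q_i}$ by sums of masses $16\pi^2$ at distinct points of $O\setminus S$. By Step \ref{sec:class}.5, the pair is attained.

Assume now (Q), (C) and (M), and consider the family \eqref{family}. By (P2) and the Poincar\'e--Miranda theorem, there is $t\in\mathcal T$ such that $\Theta_j(t)=0$ for all $j$. Let $\varphi'=\Phi_t$. By (P1), $\varphi'$ is nonpositive on $K$ and negative on $\partial O$, so it is nonpositive near $K$. It has a zero $p_j'$ in each $B_j$. At each $q_i$ it is negative and has the same gradient and Hessian as $\varphi$. Furthermore,
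$$\nabla\varphi'(p_j)=0,\qquad D^2\varphi'(p_j)=D^2\varphi(p_j)+\eps t_j\,\mathrm{Id}.$$
If $n_j\ge1$, this Hessian has a positive eigenvalue. Then $p_j$ is not a maximum point of $\varphi'$, so $\varphi'(p_j)<0$. Step \ref{sec:class}.5, applied to $\varphi'$, now shows that $(\varphi',\nu')$ is exactly attained, where
$$\nu'=\sum_jm_j\delta_{p_j'}+\sum_j16\pi^2n_j\delta_{p_j}+\sum_i16\pi^2N_i\delta_{q_i}.$$
Letting $\eps\to0$ and then $\delta\to0$, we find that $(\varphi,\nu)$ is exactly attained.\fin

\step{Step \ref{sec:class}.7 (Proof of Theorem \ref{th:class}):} Steps \ref{sec:class}.1 and \ref{sec:class}.6 prove the assertions about arbitrary domains. Let $\Omega$ be convex, and assume as we may that $0\in\Omega$. For $0<s<1$, let $\varphi_s(x)=\varphi(sx)$, and let $\nu_s$ be the image of $\nu$ under $x\mapsto x/s$. The pair $(\varphi_s,\nu_s)$ is defined on $s^{-1}\Omega$, which contains $\overline\Omega$, and it inherits each of the conditions (Q), (C), (M) from $(\varphi,\nu)$. By Step \ref{sec:class}.6 with $O=\Omega$, its restriction to $\Omega$ is attained, respectively exactly attained, by solutions whose energies tend to $\nu_s(\Omega)\le\nu(\Omega)$. As $s\to1$, we have $\varphi_s\to\varphi$ locally uniformly and $\nu_s\rightharpoonup\nu$ in $\Omega$. A last diagonal argument completes the proof.\fin

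\end{document}
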